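\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[tm]{Remark}
\newtheorem{ex}[tm]{Example}

\newcommand{\oql}{\overline{\mathbb Q}_\ell}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\End}{\mathcal End}
\newcommand{\bL}{\mathbb L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\wG}{\widetilde\Gamma}
\newcommand{\fr}{\mathrm{fr}}
\DeclareMathOperator{\Socle}{Socle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
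\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\title[A support theorem in every characteristic]{A support theorem for the Hitchin fibration\\ in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the supports in the decomposition theorem for the $D$-twisted $GL_n$ and fixed determinant Hitchin fibrations, over the whole base, in every degree and in every characteristic. In characteristic zero this is work of Chaudouard--Laumon, de Cataldo and Maulik--Shen. Their proofs rest on the $\delta$-regularity (Severi) inequality, which is false in small characteristic. We show that the inequality nevertheless holds for every subvariety of the base whose conormal vectors are critical for the Hitchin morphism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

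Let $k$ be an algebraically closed field of characteristic $p\geq 0$, and let $\ell\neq p$ be a prime. Let $C/k$ be a connected nonsingular projective curve of genus $g$, equipped with a line bundle $D$ of degree $d>\max(0,2g-2)$. Set
\[
B:=D\otimes\omega_C^{-1},\qquad b:=\deg B=d-2g+2\geq 1 .
\]

Fix a rank $n\geq1$ and an arbitrary degree $e$. Semistable Higgs bundles $(E,\phi:E\to E\otimes D)$ with these invariants have a coarse moduli space $M_n$, and the characteristic polynomial defines a projective morphism $h_n:M_n\to A_n=\oplus_{i=1}^nH^0(C,iD)$; see \cite{Ni}. We normalize intersection complexes so that they are generically in degree zero. By the decomposition theorem \cite{BBD}, ${Rh_n}_*\IC_{M_n}$ is a sum of shifted simple perverse sheaves. As in \cite{dC}, the \emph{socle} of such a complex is the set of generic points of the supports of its simple summands.

Ng\^o's support theorem \cite{Ngo} governs the socle over the elliptic locus $A_n^{\rm ell}$ of integral spectral curves. When $p=0$, the socle is known over the whole base. For $GL_n$ it is the generic point $\eta_{A_n}$: this was proved by Chaudouard and Laumon \cite{CL} for $(n,e)=1$, and by Maulik and Shen \cite{MS1} for all $e$. For $SL_n$ and $(n,e)=1$, de Cataldo \cite{dC} proved that it lies in the elliptic locus. This result underlies the proof of the Hausel--Thaddeus conjecture in \cite{MS2}, and it was extended to all $e$ in \cite{MS3}.

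These proofs play Ng\^o's support inequality against the Severi inequality, which is the form that $\delta$-regularity takes for $GL_n$. The latter says that if the general member of an irreducible $Z\subseteq A_n$ is an integral curve of geometric genus $\gamma$, then
\begin{equation}\label{severi}
\dim Z\leq \gamma-1+nb .
\end{equation}
The arithmetic applications of support theorems take place over finite fields, and there $\delta$-regularity is the sticking point. Ng\^o restricts to an open subset of the base on which it holds, and the $\delta$-regularity theorem of \cite{dCFFM} is in characteristic zero. The closing remarks of \cite{dC} raise the case $p>n$, and Chaudouard \cite{Ch} has proved a support theorem for $SL_n$ in sufficiently large characteristic. For $p\leq n$ the difficulty is of another kind, because (\ref{severi}) is \emph{false}: in rank $p$, the curves $t^p=a$ exceed the bound by $(p-1)(2g-2)$; see Example \ref{fail}. The hypotheses of Ng\^o's support theorem then fail already on the elliptic locus.

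We prove that the support theorems hold all the same.

\begin{tm}\label{gl} {\rm ({\bf $GL_n$ socle})}
For every $p$, $n$ and $e$, we have $\Socle({Rh_n}_*\IC_{M_n})=\{\eta_{A_n}\}$. If $R^1$ is the local system of first cohomology groups of the nonsingular spectral curves, then
\[
{Rh_n}_*\IC_{M_n}\cong\bigoplus_i\IC_{A_n}\big({\textstyle\bigwedge^i}R^1\big)[-i].
\]
In particular, this complex is independent of $e$.
\end{tm}

Fix $\epsilon\in\Pic^e(C)$ and let $M_n(\epsilon)\subseteq M_n$ be the locus $\det E=\epsilon$. A character $\kappa:\pi_1(C)\to\oql^*$ with $\kappa^n=1$ determines a rank one local system $L_\kappa$ on $M_n$, and an irreducible endoscopic locus $A_\kappa\subseteq A_n$ which meets $A_n^{\rm ell}$; see \S\ref{endo}. The order of $\kappa$ may be divisible by $p$, so that Artin--Schreier covers of $C$ take part.

\begin{tm}\label{sl} {\rm ({\bf $SL_n$ socle})}
Let $p$, $n$ and $e$ be arbitrary.
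\begin{enumerate}
\item Let $\kappa^n=1$. On a dense open subset of $A_\kappa$, let $R^1_\kappa$ be the local system of first cohomology groups of the normalized spectral curves. There is a rank one local system $\bL_\kappa$ on such a subset for which
\[
{Rh_n}_*(\IC_{M_n}\otimes L_\kappa)\cong\bigoplus_i\IC_{A_\kappa}\big({\textstyle\bigwedge^i}R^1_\kappa\otimes\bL_\kappa\big)[-i-2\codim A_\kappa].
\]
\item $\Socle({Rh_n}_*\IC_{M_n(\epsilon)})=\{\eta_{A_\kappa}\mid\kappa^n=1\}\subseteq A_n^{\rm ell}$.
\item If $p\nmid n$, the socle of the traceless, fixed determinant fibration $\check M_n\to\check A_n=\oplus_{i\geq2}H^0(C,iD)$ consists of the generic points of the $A_\kappa\cap\check A_n$.
\end{enumerate}
\end{tm}

The new ingredient is a substitute for (\ref{severi}). Call a covector $\xi\in T^*_aA_n$ \emph{critical} if, for some semistable Higgs bundle over $a$, it annihilates all the first order variations of the characteristic polynomial. Call a closed irreducible $Z\subseteq A_n$ \emph{characteristic} if every conormal vector at its geometric generic point is critical.

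\begin{tm}\label{micro} {\rm ({\bf Severi inequality for characteristic subvarieties})}
Let $Z\subseteq A_n$ be characteristic, with geometric generic spectral curve $\sum_{i=1}^sm_i\Gamma_i$. Let $n_i$ be the degree of $\Gamma_i$ over $C$, and let $g_i$ be its geometric genus. Then, in every characteristic:
\begin{enumerate}
\item $\dim Z\leq\sum_{i=1}^s(g_i-1+n_ib)$;
\item if $(n,e)=1$, then $s=1$.
\end{enumerate}
\end{tm}

To my knowledge, part (2) is new in characteristic zero as well. The proofs consist of the following steps.
\begin{enumerate}
\item Every support is characteristic. This is the principle of higher discriminants of Migliorini and Shende \cite{MiS}. Their version for $p>0$ assumes a bound on codimensions. We use only the statement about conormal vectors, which needs no such assumption.
\item A critical covector dies on a finite cover of each component of the spectral curve. Dually, the tangent space of a characteristic subvariety contains adjoint polynomials. This is related to Arinkin's description, explained in \cite{MiS}, of the higher discriminants of an integrable system.
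\item In characteristic zero, a family of curves moves each branch by a regular normal vector field (cf.\ \cite{AC}). For $p>0$ this field can have poles, because the normalization of the generic curve is only defined over an inseparable extension. We prove that, at a point where the normalization map is ramified to order $\tau$, the polar parts span a space of dimension at most $\tau/p+1$. This is the main point of the paper.
\item By Clifford's theorem, the adjoint polynomials already account for at least $\tau/2$ of these polar parts. Apart from one case, which is treated directly, this leaves no room for a tangent vector which is not adjoint, and Theorem \ref{micro}.(1) follows.
\item We conclude with the numerical argument of \cite[\S9]{CL}.
\end{enumerate}

Each section opens with a description of its contents.

\section{Preliminaries}\label{prelim}

The material of this \S\ref{prelim} is known in characteristic zero; we include arguments that apply for every $p$. \S\ref{spec} fixes the notation for spectral curves. \S\ref{moduli} dominates $M_n$ by a nonsingular variety. \S\ref{endo} introduces the endoscopic loci, and \S\ref{waf} records what we need from Ng\^o's theory.

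\subsection{Spectral curves and dimension formulae}\label{spec}

Let $t$ be the tautological section on the total space of $D$. We view a point of $A_n$ as a polynomial $P=t^n+a_1t^{n-1}+\dots+a_n$, with spectral curve $X_P=\{P=0\}$. The tangent space of $A_n$ is the space $\fa_n$ of polynomials $\sum_{i=1}^n c_it^{n-i}$ with $c_i\in H^0(C,iD)$. We use the same symbols after extending scalars, and we denote pull-backs of $D$ and $B$ again by $D$ and $B$. The arithmetic genus $d_{h_n}$ of the spectral curves and the dimension of the base are
\begin{equation}\label{dims}
d_{h_n}=\binom n2d+n(g-1)+1,\qquad \dim A_n=d_{h_n}-1+nb .
\end{equation}

Over an algebraically closed field $\Omega\supseteq k$, the monic irreducible factors $f_i$ of $P$ in $\Omega(C)[t]$ are points of Hitchin bases $A_{n_i}$. We write
\[
P=\prod_{i=1}^sf_i^{m_i},\qquad X_P=\sum_{i=1}^s m_i\Gamma_i,\qquad \delta(P):=d_{h_n}-\sum_{i=1}^sg_i ,
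\]
where $g_i$ is the genus of the normalization $\wG_i$. For an irreducible $Z\subseteq A_n$, we let $\delta(Z)$ be the value of $\delta$ at the geometric generic point. The open set $A_n^{\rm ell}$ is dense, since $\dim A_{n'}+\dim A_{n''}=\dim A_{n'+n''}-n'n''d$.

A Higgs bundle with characteristic polynomial $P$ is the direct image of a pure sheaf $F$ on $X_P$ of length $m_i$ at the generic point of $\Gamma_i$. If $X_P$ is integral, every such $F$ is stable, and the line bundles form a dense open subset of $h_n^{-1}(P)$ \cite{AIK}.

\begin{ex}\label{fail} ({\bf Failure of $\delta$-regularity})
Let $n=p$. If $a\in H^0(C,pD)$ is not a $p$-th power, then the curve $t^p=a$ is integral and purely inseparable over $C$, so that its geometric genus is $g$. These curves form a family of dimension
\[
pd+1-g=(g-1+pb)+(p-1)(2g-2).
\]
Thus (\ref{severi}) fails for $g\geq2$, however large $d$ is. The same curves occur as components of spectral curves in every rank $n\geq p$.
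\end{ex}

\subsection{Framed Higgs bundles}\label{moduli}

The following estimate is due to Chaudouard and Laumon \cite{CL}.

\begin{lm}\label{fibers}
The fibers over $A_n$ of the stack of all Higgs bundles have dimension at most $d_{h_n}-1$.
\end{lm}
\begin{proof}
Scaling $\phi$ to zero and using semicontinuity, we reduce to the nilpotent fiber. For a nilpotent $\phi$, the kernels of its powers form a flag of subbundles. Let $\mathfrak p\subseteq\End E$ be the stabilizer of this flag, and let $\mathfrak n$ be the nilradical. At the generic point of $C$, the centralizer of $\phi$ has dimension $\rk\mathfrak p-\rk\mathfrak n$. Hence $\ad\phi:\mathfrak p\to\mathfrak n\otimes D$ is generically surjective, and this complex has no $\mathbb H^2$. The complex governs the deformations of $E$ together with a flag which is lowered by $\phi$. As $\deg\mathfrak p=\deg\mathfrak n$, the stack of these objects has, at our point, dimension
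\[
\chi(\mathfrak n\otimes D)-\chi(\mathfrak p)=n^2(g-1)+b\rk\mathfrak n\leq n^2(g-1)+b\binom n2=d_{h_n}-1 .
\]
Forgetting the flag is representable, and the lemma follows.
\end{proof}

The obstruction space at $(E,\phi)$ is dual to the space of Higgs morphisms $E\to E\otimes B^{-1}$, which vanishes if $(E,\phi)$ is semistable. The semistable stack is therefore smooth, of dimension $n^2d=\dim A_n+d_{h_n}-1$. By Lemma \ref{fibers}, each of its components dominates $A_n$. It follows that this stack and $M_n$ are irreducible, and that $\dim M_n=\dim A_n+d_{h_n}$.

The use of framed objects to control $\IC_{M_n}$ comes from \cite{Me,MS1}. Fix $x_0\in C$. A \emph{framing} of a semistable $(E,\phi)$ is a vector $v\in E_{x_0}$ which is nonzero and lies in no proper Higgs subbundle of the same slope.

\begin{lm}\label{framed}
Framed Higgs bundles have a nonsingular moduli space $M_n^\fr$, projective over $M_n$. The fibers of $M_n^\fr\to A_n$ have dimension at most $d_{h_n}+n-1$. The complex $\IC_{M_n}[-2(n-1)]$ is a direct summand of the direct image of $\oql$ under $M_n^\fr\to M_n$.
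\end{lm}
\begin{proof}
Write the semistable stack as $[R/G]$, where $G$ is a general linear group and $R\to M_n$ is a good quotient \cite{Ni}. Let $W\to R$ be the vector bundle with fiber $E_{x_0}$. The center of $G$ acts trivially on $R$ and with weight one on the fibers of $W$. The GIT quotient of $W$ for the character $\det$ is therefore projective over $M_n$.

We apply the numerical criterion \cite[Prop.\ 2.5]{King} over affine open subsets of $M_n$. A one-parameter subgroup with a limit in $W$ corresponds to a $\mathbb Z$-filtration of $E$ by Higgs subbundles of the same slope, such that $v$ lies in the step of weight $\geq0$. If $v$ is a framing, all the weights are $\geq0$, so the point is stable. If not, some filtration with weights in $\{0,-1\}$ destabilizes it. An endomorphism of $(E,\phi)$ has constant rank, and its kernel has the slope of $E$; so it is zero if it kills a framing. Stabilizers are thus trivial as group schemes. The quotient $M_n^\fr$ is then open in $[W/G]$, hence nonsingular.

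The bound on the fibers follows from Lemma \ref{fibers}. The last assertion follows from the decomposition theorem, as the general fiber of $M^\fr_n\to M_n$ is $\mathbb P^{n-1}$.
\end{proof}

\subsection{Endoscopic loci}\label{endo}

Multiplication by $n$ on $\Pic^0(C)$ factors as
\[
\Pic^0(C)\xrightarrow{\ \rho\ }\Pi\xrightarrow{\ \lambda\ }\Pic^0(C),
\]
with $\rho$ a radicial isogeny and $\lambda$ an \'etale isogeny with kernel $\pi_1^{\rm ab}(C)/n$. Let $M_n'\to M_n$ be the pull-back of $\lambda$ by $E\mapsto\det E\otimes\epsilon^{-1}$. The direct image of $\oql$ under this cover is a sum of rank one local systems $L_\kappa$, indexed by the characters of $\pi_1(C)$ with $\kappa^n=1$. We set
\[
\cK_\kappa:={Rh_n}_*(\IC_{M_n}\otimes L_\kappa).
\]
The direct image of $\IC_{M'_n}$ on $A_n$ is $\oplus_\kappa\cK_\kappa$. By Lemma \ref{framed} and the projection formula, $\cK_\kappa[-2(n-1)]$ is a summand of the direct image of a local system on $M_n^\fr$. In particular,
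\begin{equation}\label{bound}
\mathcal H^j(\cK_\kappa)=0\qquad\text{for }j>2d_{h_n}.
\end{equation}

Let $\kappa$ have order $r$, and let $C_\kappa\to C$ be the associated cyclic \'etale cover. Taking the product of the Galois conjugates of a polynomial defines a finite morphism from the rank $n/r$ Hitchin base of $(C_\kappa,D)$ to $A_n$. Its image is, by definition, $A_\kappa$. An integral spectral curve $\Gamma$ lies in $A_\kappa$ if and only if $\wG\to C$ factors through $C_\kappa$, that is, if and only if $\kappa$ is trivial on $\pi_1(\wG)$.

The locus $A_\kappa$ meets $A_n^{\rm ell}$. Indeed, $h^0(D)=r'(d+1-g)$ on the intermediate cover of degree $r'$, so the Galois group acts faithfully on $H^0(C_\kappa,D)$. A general polynomial over $C_\kappa$ is then irreducible with $r$ distinct conjugates, and their product is irreducible over $k(C)$.

\subsection{The weak abelian fibration}\label{waf}

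A \emph{weak abelian fibration} of relative dimension $r$ consists of a projective morphism $Y\to A$, with $Y$ of pure dimension $\dim A+r$, and of an action on $Y$ of a smooth commutative group scheme $J/A$ with connected $r$-dimensional fibers. The stabilizers are required to be affine, and the Tate module of $J$ to be polarizable \cite[\S7.1]{Ngo}, \cite[\S1.1]{MS1}.

Let $J_n/A_n$ be the relative $\Pic^0$ of the spectral curves. Tensoring by an element of $\Pic^0(X_P)$ preserves the Euler characteristics of coherent sheaves, hence stability and semistability. The Higgs bundle $\cO_{X_P}$ is stable: it has slope $-(n-1)d/2$, and its pure quotients are the structure sheaves of spectral curves of smaller degree. Thus $J_n$ is open in a moduli space of stable Higgs bundles. It is a quasi-projective smooth group scheme of relative dimension $d_{h_n}$, and it acts on $M_n$.

The Tate module of a quasi-projective commutative group scheme with connected fibers is polarizable \cite{AF}; for $J_n$, see also \cite[\S3.3]{dC}. The morphism $\Pic^0(X_P)\to\prod_i\Pic^0(\wG_i)$ is surjective, with smooth connected affine kernel \cite[\S9.2]{BLR}. Suppose that $\cL$ fixes the point of $M_n$ given by a polystable sheaf $F$. Then $\cL$ fixes the nonzero vector bundle $(F|_{\wG_i})/\text{torsion}$, so that $\cL|_{\wG_i}$ is killed by $n!$. The stabilizers are therefore affine.

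A function on $X_P$ acts on $E$ with determinant equal to its norm. Tensoring $F$ by $\cL$ thus multiplies $\det E$ by $\Nm\cL$, and the rule
\[
\cL\cdot(F,z):=(\cL^{n}\otimes F,\ z+\rho(\Nm\cL))
\]
defines an action of $J_n$ on $M_n'$. It commutes with the deck transformations and has affine stabilizers. Hence $(M'_n,A_n,J_n)$ is a weak abelian fibration.

The next theorem does not assume $\delta$-regularity. It is proved over finite fields, and it passes to $k$ by spreading out \cite[\S6]{BBD}.

\begin{tm}\label{free} {\rm ({\bf Ng\^o freeness} \cite[Prop.\ 7.4.10]{Ngo}, \cite[Thm.\ 1.1, Prop.\ 1.5]{MS1})}
Let $(h:Y\to A,\,J)$ be a weak abelian fibration of relative dimension $r$, with $R^jh_*\IC_Y=0$ for $j>2r$. Let $\oplus_j\IC_Z(\bL^j)[-j]$ be the part of $Rh_*\IC_Y$ with support $Z$. Over a dense open subset of $Z$, let $\mathbb T$ be the Tate module of the abelian part of $J$, placed in degree $-1$. Then the action of $J$ makes $\oplus_j\bL^j$ into a graded $\bigwedge^\bullet\mathbb T$-module with free stalks.
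\end{tm}

\begin{cor}\label{supp} {\rm ({\bf Support inequality})}
Let $Z$ be a support of $\cK_\kappa$. Then $\codim Z\leq\delta(Z)$. If equality holds, then the part of $\cK_\kappa$ with support $Z$ is
\[
\bigoplus_i\IC_Z\big({\textstyle\bigwedge^i}\mathbb T^\vee\otimes\bL\big)[-i-2\codim Z],
\]
where $\bL\neq0$, extended by zero, is a direct summand of $\mathcal H^{2d_{h_n}}(\cK_\kappa)$ near the generic point of $Z$.
\end{cor}
\begin{proof}
Apply the theorem to $M'_n$, using (\ref{bound}). By Verdier duality, the degrees $j$ with $\bL^j\neq0$ are symmetric about $d_{h_n}+\codim Z$. So they lie in $[2\codim Z,\,2d_{h_n}]$. The $\kappa$-part is a nonzero summand of a free module, hence is free, and its degrees span an interval of length at least $\rk\mathbb T=2d_{h_n}-2\delta(Z)$. This gives the inequality. In case of equality, the $\kappa$-part is freely generated in degree $2d_{h_n}$.
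\end{proof}

\section{The critical covectors of the Hitchin morphism}\label{crit}

In \S\ref{hd} we show that supports are characteristic. \S\ref{cot} identifies covectors on $A_n$ with cohomology classes on the spectral curve. \S\ref{die} shows that the critical ones die on the normalization, or on a finite cover of it.

\subsection{Supports are characteristic}\label{hd}

\begin{lm}\label{vc} {\rm (cf.\ \cite{MiS})}
Every support of $\cK_\kappa$ is characteristic.
\end{lm}
\begin{proof}
Let $h^\fr:M_n^\fr\to A_n$ be the projection. A support $Z$ of $\cK_\kappa$ is the support of a simple constituent $\mathcal S$ of a perverse cohomology sheaf of $Rh^\fr_*L_\kappa$. Let $\Sigma\subseteq T^*A_n$ be the set of covectors which annihilate the image of $dh^\fr$ at some point of the fiber. It is closed because $h^\fr$ is proper. It consists of critical covectors because $M_n^\fr$ is smooth over the semistable stack. It is thus enough to show that $\Sigma$ contains every conormal vector $\xi$ at a nonsingular closed point $z\in Z$.

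Choose a function $w$ near $z$ with $w|_Z=0$ and $dw_z=\xi$. If $\xi\notin\Sigma$, then $w\circ h^\fr$ is smooth over a neighborhood of $z$. By smooth and proper base change, the $w$-vanishing cycles of $Rh_*^\fr L_\kappa$ are zero near $z$. The vanishing cycle functor is perverse exact up to shift, so the same holds for $\mathcal S$. This is absurd: $\mathcal S$ is supported in $\{w=0\}$, so it equals its own vanishing cycles up to shift.
\end{proof}

\subsection{Covectors and adjoint polynomials}\label{cot}

In the rest of \S\ref{crit} we work over an algebraically closed field $\Omega\supseteq k$. Let $P\in A_n(\Omega)$ and $X=X_P$. We regard sheaves on $X$ as sheaves on $C$. Let $\Res$ denote the coefficient of $t^{-1}$ in the expansion at $t=\infty$. The pairing
\begin{equation}\label{pair}
\cO_X(nD)\times\cO_X\longrightarrow D,\qquad (G,u)\longmapsto\Res(Gu/P),
\end{equation}
is perfect over $\cO_C$. It expresses the adjunction isomorphism $\cO_X(nD)\cong\omega_X\otimes B$. Since $\fa_n=H^0(X,\cO_X(nD))$, Serre duality gives
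\[
T_PA_n=H^0(X,\omega_X\otimes B),\qquad T^*_PA_n=H^1(X,B^{-1}).
\]
If $f$ is a factor of $P$ of degree $n'$, then (\ref{pair}) shows that the restriction $H^1(X,B^{-1})\to H^1(X_f,B^{-1})$ is the transpose of the map $\fa_{n'}\to\fa_n$, $G\mapsto(P/f)\,G$.

Let $\Gamma=X_f$ be integral, of degree $n'$ and geometric genus $\gamma$. The transpose of the pull-back $H^1(\Gamma,B^{-1})\to H^1(\wG,B^{-1})$ is the inclusion of the space of \emph{adjoint polynomials}
\begin{equation}\label{adj}
\Adj(\Gamma):=H^0(\wG,\omega_{\wG}\otimes B)\subseteq\fa_{n'},\qquad\dim\Adj(\Gamma)=\gamma-1+n'b .
\end{equation}
Suppose that $f_t:=\partial f/\partial t$ is not zero. On an open subset of $C$ with an \'etale coordinate $x$ and a trivialization of $D$, adjunction sends $G$ to the rational differential
\begin{equation}\label{form}
\omega_G:=G\,dx/f_t .
\end{equation}
The polynomial $G$ is adjoint if and only if these differentials have no pole on $\wG$.

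\subsection{Critical covectors die on finite covers}\label{die}

\begin{lm}\label{criterion}
Let $(E,\phi)$ correspond to the sheaf $F$ on $X$. A covector $\xi\in H^1(X,B^{-1})$ annihilates the first order variations of the characteristic polynomial of $(E,\phi)$ if and only if its image in $H^1(X,\End(F)\otimes B^{-1})$ is zero.
\end{lm}
\begin{proof}
Let $Q$ be the cokernel of $\ad\phi:\End E\to\End E\otimes D$. A first order deformation of $(E,\phi)$ defines a section of $Q$. Every section arises in this way, as one sees by covering $C$ with two affine open sets. The variation of $\det(t-\phi)$ in the direction $\psi$ is
\[
c(\psi)=-P\cdot\tr\big((t-\phi)^{-1}\psi\big).
\]
This defines a morphism of sheaves $c:Q\to\cO_X(nD)$, and the variations in question form the image of $H^0(c)$. By Serre duality, $\xi$ annihilates them if and only if its image in $\operatorname{Ext}^1(Q,\omega_C)$ is zero. That image lies in the subspace $H^1(C,\mathcal Hom(Q,\omega_C))$.

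The trace form identifies $\mathcal Hom(Q,D)$ with $\ker(\ad\phi)=\End F$. We have $\Res(c(\psi)u/P)=-\tr(u(\phi)\psi)$. Hence the transpose of $c$ is, up to sign, the natural map $\cO_X\to\End F$.
\end{proof}

\begin{pr}\label{tangent}
Let $T\subseteq\fa_n$ be a subspace whose annihilator in $T_P^*A_n$ consists of critical covectors. Let $\Gamma=X_f$ be an integral component of $X$, of degree $n'$ and multiplicity $m$.
\begin{enumerate}
\item If $p\nmid m$, then $T\supseteq(P/f)\Adj(\Gamma)$.
\item If $n'\geq2$, then $T$ contains $(P/f)\,G$ for some nonzero $G\in\Adj(\Gamma)$.
\end{enumerate}
\end{pr}
\begin{proof}
Let $\xi$ be critical, and let $\xi_\Gamma\in H^1(\wG,B^{-1})$ be its pull-back. Represent $\xi$ by a cocycle $\xi_{\alpha\beta}$ for an affine cover $\{U_\alpha\}$ of $C$ which trivializes $B$. By Lemma \ref{criterion}, there is a sheaf $F$ such that $\xi_{\alpha\beta}=\psi_\alpha-\psi_\beta$, with $\psi_\alpha$ a section of $\End(F)\otimes B^{-1}$ over $U_\alpha$.

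The stalk of $\oplus_jf^jF/f^{j+1}F$ at the generic point of $\Gamma$ is a vector space of dimension $m$ over $\Omega(\Gamma)$. The $\psi_\alpha$ act on it, and they differ by the scalars $\xi_{\alpha\beta}|_\Gamma$. The eigenvalues of $\psi_\alpha$ are integral over $\cO(U_\alpha)$, because $\psi_\alpha$ is an endomorphism of $E|_{U_\alpha}$. Taking traces, we find that $m\,\xi_\Gamma=0$. By \S\ref{cot}, this proves (1).

Next, choose a common eigenvector of the $\psi_\alpha$ over the function field of a finite nonsingular cover $\Gamma'\to\wG$. The corresponding eigenvalues are regular, and they split the cocycle on $\Gamma'$. Thus $\xi_\Gamma$ belongs to the subspace $N\subseteq H^1(\wG,B^{-1})$ of classes which die on some finite cover. It follows that $T\supseteq(P/f)N^\perp$.

It remains to see that $N$ is a proper subspace when $n'\geq2$. For $y\in\wG$, the line bundle $B^{-1}(y)$ has degree $1-n'b<0$, so it has no sections on any cover. The class in $H^1(\wG,B^{-1})$ of a simple polar part at $y$ is therefore not in $N$.
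\end{proof}

\section{Families of curves which are tangent to all the adjoints}\label{families}

Let $K$ be a finitely generated extension of $k$, with algebraic closure $\Omega$. For $f\in A_n(K)$, a derivation $\partial\in\Der_k(K)$ acts on the coordinates of $f$ and yields $\partial f\in\fa_n\otimes K$. We denote by $T_f$ the $\Omega$-span of the $\partial f$. If $f$ is the generic point of a subvariety $Z$, then $T_f$ is the tangent space of $Z$, and $\dim T_f=\dim Z$ because $k$ is perfect.

This \S\ref{families} proves Theorem \ref{key}: for an integral curve, $T_f$ cannot contain the adjoints properly. \S\ref{local} contains the local estimate, \S\ref{two} treats a borderline case, and \S\ref{global} contains the global argument.

\subsection{The local estimate}\label{local}

Assume that $\Gamma=X_f$ is integral over $\Omega$, and that $f_t\neq0$. Let $\wG$ be its normalization over $\Omega$, and fix $y\in\wG(\Omega)$. Choose an affine open $U\subseteq C$ containing the image of $y$, with an \'etale coordinate $x$ and a trivialization of $D$, all defined over $k$. Put
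\[
\tau:=\min(\ord_ydx,\ \ord_ydt).
\]
Let $\Theta_y$ be the image of $T_f$, under the map $G\mapsto\omega_G$ of (\ref{form}), in the space of rational differentials on $\wG$ modulo those of order at least $\tau$ at $y$.

\begin{pr}\label{polar} {\rm ({\bf Polar parts})}
\begin{enumerate}
\item If $p=0$, or if $\tau=0$, then $\Theta_y=0$.
\item If $p>0$, then $\dim\Theta_y\leq\lfloor\tau/p\rfloor+1$.
\end{enumerate}
\end{pr}
\begin{proof}
Let $R_0:=\cO(U)[t]$. It is \'etale over $k[x,t]$, and $f\in K\otimes_kR_0$. Let $\partial$ be a $k$-derivation of a field containing $K(\Gamma)$. Applying it to the equation $f=0$ gives $\partial f+f_x\partial x+f_t\partial t=0$, where $\partial f$ is obtained by applying $\partial$ to the coefficients in $K$. Since $f_xdx+f_tdt=0$ on $\Gamma$, we get
\begin{equation}\label{chain}
\omega_{\partial f}=\partial x\,dt-\partial t\,dx .
\end{equation}

\emph{The case $\tau=0$.} Let $z$ be one of $x,t$ such that $dz$ does not vanish at $y$. Let $Y$ be the normalization of $\Gamma$ over $K$. The curve $Y_\Omega$ is unibranch, and its local ring at $y$ contains the uniformizer $z-z(y)$ of $\wG$. By Nakayama's lemma, $\wG\to Y_\Omega$ is an isomorphism at $y$. Hence $z:Y\to\mathbb A^1_K$ is \'etale at the image of $y$, and every $\partial\in\Der_k(K)$ extends to the local ring of $Y$ there. By (\ref{chain}), $\omega_{\partial f}$ is regular at $y$.

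\emph{Step 1: the field of definition of the branch.} Set $K_0:=K$. Let $K_{j+1}\subseteq\Omega$ be the field of values at $y$ of the elements of $K_j(\Gamma)$ which are regular at $y$. These fields increase, and they are contained in any finite extension of $K$ over which $\wG\to\Gamma$ and $y$ are defined. They therefore stabilize at a finite extension $K'$ of $K$. By construction, $y$ is a rational point of the regular model of $K'(\Gamma)$, hence a smooth point. Choosing a uniformizer $u\in K'(\Gamma)$, we embed $K'(\Gamma)$ in $K'((u))$. The ring $R_0$ maps to $K'[[u]]$, and $u$ is a uniformizer on $\wG$ as well.

\emph{Step 2: reduction to $\Der_K(K')$.} Let a derivation $\partial\in\Der_k(K')$ act on $K'((u))$ coefficientwise. Then $\partial x$ and $\partial t$ lie in $K'[[u]]$, so that $\ord_y\omega_{\partial f}\geq\tau$ by (\ref{chain}). It follows that $\dim\Theta_y$ is at most the dimension of the cokernel of the restriction map
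\[
\Der_k(K',K')\longrightarrow\Der_k(K,K').
\]
As $k$ is perfect, both spaces have $K'$-dimension equal to the transcendence degree of $K/k$. The kernel and the cokernel thus have the same dimension, and
\begin{equation}\label{der}
\dim\Theta_y\leq\dim_{K'}\Der_K(K').
\end{equation}
For $p=0$ the right hand side is zero, which completes (1). From now on $p>0$.

\emph{Step 3: from derivations to vector fields.} Let $\partial\in\Der_K(K')$. Then $\partial f=0$. By (\ref{chain}), there is a unique $\theta=\theta_\partial\in K'((u))$ with
\[
\partial x=\theta\,\frac{dx}{du},\qquad \partial t=\theta\,\frac{dt}{du}.
\]
It depends $K'$-linearly on $\partial$, and $\ord\theta\geq-\tau$. The derivation $\partial':=\partial-\theta\,d/du$ of $K'((u))$ kills the image of $R_0$, and it agrees with $\partial$ on $K'$.

We claim that $\ord\theta\leq0$ if $\partial\neq0$. Suppose that $\theta\in uK'[[u]]$. Then $(\partial'w)(0)=\partial(w(0))$ for all $w\in K'[[u]]$. If $\partial$ kills $K_j$, then $\partial'$ kills $K_j(\Gamma)$, and so $\partial$ kills $K_{j+1}$. Since $\partial$ kills $K_0$, it kills $K'$. This proves the claim.

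\emph{Step 4: a congruence.} Let $R'\subseteq K'[[u]]$ be the image of $K'\otimes_kR_0$. It is stable under $\partial'$. Its field of fractions contains $u$, so $R'$ has nonzero elements of order prime to $p$. Let $\mu$ be the smallest such order, attained by $w\in R'$. For $\partial\neq0$, consider the element
\[
\partial'w=\partial w-\theta\,\frac{dw}{du}\ \in R'.
\]
The first term has order at least $\mu$. The second has order exactly $\mu-1+\ord\theta$, which is less than $\mu$ by Step 3. So this is the order of $\partial'w$, and it is divisible by $p$ by the minimality of $\mu$. We conclude that, for every $\partial\neq0$,
\[
-\tau\leq\ord\theta_\partial\leq0,\qquad\ord\theta_\partial\equiv1-\mu\pmod p .
\]
At most $\lfloor\tau/p\rfloor+1$ integers satisfy these conditions. The dimension of a space of Laurent series is the number of distinct orders of its nonzero elements, so (2) follows from (\ref{der}).
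\end{proof}

\subsection{Separable double covers in characteristic two}\label{two}

\begin{lm}\label{double}
Let $p=2$. The integral curves $t^2+a_1t+a_2=0$ with $a_1\neq0$ and with a given value of $\delta$ form a subset of $A_2$ of codimension at least $\delta$.
\end{lm}
\begin{proof}
Locally on $C$, the normalization of such a curve is generated by an element $(t+v)/\sigma$. Here $\sigma$ is an equation of an effective divisor $\Delta$ of degree $\delta$, and $v$ is determined modulo $\sigma$, so that $v\in H^0(D|_\Delta)$. This element is integral if and only if $\sigma\mid a_1$ and $\sigma^2\mid v^2+a_1v+a_2$.

For fixed $a_1\neq0$ there are finitely many choices of $\Delta$. For fixed $(a_1,\Delta)$, the pair $(v,a_2)$ lies in the kernel of the homomorphism of algebraic groups
\[
H^0(D|_\Delta)\times H^0(C,2D)\longrightarrow H^0(2D|_{2\Delta}),\qquad(v,a_2)\longmapsto v^2+a_1v+a_2 .
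\]
Its differential is $(v,a_2)\mapsto a_1v+a_2$. Modulo the image of $H^0(C,2D)$, this is the composite
\[
H^0(D|_\Delta)\longrightarrow H^1(C,D-\Delta)\xrightarrow{\ a_1\ }H^1(C,2D-2\Delta).
\]
The first arrow is onto because $H^1(C,D)=0$, and the second because $a_1\neq0$. The homomorphism is therefore smooth, and its kernel has dimension $h^0(2D)-\delta$.
\end{proof}

\subsection{The global argument}\label{global}

\begin{tm}\label{key}
Let $f\in A_n(K)$ define a geometrically integral curve $\Gamma$. If $T_f\supseteq\Adj(\Gamma)$, then $T_f=\Adj(\Gamma)$.
\end{tm}
\begin{proof}
For $n=1$ every polynomial is adjoint, so let $n\geq2$. Let $\gamma$ be the genus of $\wG$, and let $\beta:=nb\geq2$ be the degree of $B$ on $\wG$.

We first show that $f_t\neq0$. Otherwise $f$ is a polynomial in $t^p$. So are the elements of $T_f$, and in particular the adjoints. The ratios of adjoints then lie in $\Omega(C)(t^p)$. Over this field $\Omega(\Gamma)$ is purely inseparable of degree $p$, so the field is $\Omega(\Gamma)^p$, and all the ratios have zero differential. On the other hand, $H^0(\wG,B^{-1}(2y))=0$ for a general $y$. This is clear if $\beta\geq3$. If $\beta=2$, then $d=2g-1$, so that $\gamma\geq g\geq1$, and $\cO(2y)\not\cong B$ for general $y$. By duality, $\omega_{\wG}\otimes B$ has sections of orders $0$ and $1$ at $y$. This is a contradiction.

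Suppose now that some $G\in T_f$ is not adjoint, so that $\omega_G$ has a pole at some $y\in\wG$. We use the notation of \S\ref{local} at $y$. By Proposition \ref{polar}.(1), we have $p>0$ and $\tau\geq1$. Let $\nu$ be the dimension of the image of $\Adj(\Gamma)$ in $\Theta_y$. This image does not contain the class of $\omega_G$. Proposition \ref{polar}.(2) therefore gives
\begin{equation}\label{upper}
\nu\leq\tau/p .
\end{equation}
Since $H^1(\wG,\omega_{\wG}\otimes B)=0$, Serre duality gives $\nu=\tau-h^0(\wG,B^{-1}(\tau y))$. By the Hurwitz formula for the separable morphism $\wG\to C$,
\[
\tau\leq\ord_ydx\leq2\gamma-2-n(2g-2)<2\gamma-2+\beta .
\]
The degree $\tau-\beta$ of $B^{-1}(\tau y)$ is thus less than $2\gamma-2$. By Clifford's theorem and Riemann--Roch, this line bundle has at most $\max(0,\frac{\tau-\beta}2+1)$ independent sections. Hence
\begin{equation}\label{lower}
\nu\geq\min\Big(\tau,\ \frac\tau2+\frac\beta2-1\Big).
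\end{equation}
The inequalities (\ref{upper}) and (\ref{lower}) are incompatible unless $p=2$ and $\beta=2$. In that case $n=2$, and Lemma \ref{double} applies to the closure of $f$ in $A_2$. Together with (\ref{dims}) and (\ref{adj}), it yields
\[
\dim T_f\leq\dim A_2-\delta(f)=\dim\Adj(\Gamma),
\]
which again contradicts the existence of $G$.
\end{proof}

\section{Proof of Theorem \ref{micro} on characteristic subvarieties}\label{char}

Let $Z\subseteq A_n$ be characteristic, with function field $K$ and generic point $P\in A_n(K)$. Factor $P=\prod_if_i^{m_i}$ over the algebraic closure $\Omega$. \S\ref{multi} reduces the multi-variable inequality to Theorem \ref{key}, taking care of the multiplicities divisible by $p$. \S\ref{coprime} treats the coprime case.

\subsection{The multi-variable inequality}\label{multi}

Write $m_i=q_im_i'$, where $q_i$ is a power of $p$ and $p\nmid m'_i$. If $p=0$, take $q_i=1$. Put $Q_i:=f_i^{q_i}$. The morphism
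\[
\prod_iA_{q_in_i}\longrightarrow A_n,\qquad(Q_i)\longmapsto\prod_iQ_i^{m'_i},
\]
has at our point the differential
\begin{equation}\label{mult}
(G_i)\longmapsto\sum_im_i'\,(P/Q_i)\,G_i .
\end{equation}
This map is injective, because the $Q_i$ are pairwise coprime and $\deg G_i<\deg Q_i$. The morphism is thus unramified at $(Q_i)$, and the $Q_i$ are defined over a finite \emph{separable} extension of $K$. We replace $K$ by this extension, which does not change $T_P$. Then (\ref{mult}) identifies $T_P$ with a subspace of $\oplus_iT_{Q_i}$, so that
\[
\dim Z\leq\sum_i\dim T_{Q_i}.
\]
To prove Theorem \ref{micro}.(1), we show that $\dim T_{Q_i}\leq g_i-1+n_ib$ for each $i$.

Let $\{e_\alpha\}$ be a $k$-basis of $\fa_{n_i}$, and write $f_i=t^{n_i}+\sum c_\alpha e_\alpha$. Then $Q_i=t^{q_in_i}+\sum c_\alpha^{q_i}e_\alpha^{q_i}$, and the $e_\alpha^{q_i}$ are linearly independent. It follows that
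\begin{equation}\label{frob}
T_{Q_i}\subseteq\sum_\alpha\Omega\,e_\alpha^{q_i}=\{H^{q_i}\mid H\in\fa_{n_i}\otimes\Omega\}.
\end{equation}
If $n_i=1$, this gives $\dim T_{Q_i}\leq h^0(D)=g-1+b$, which is the required bound.

Let $n_i\geq2$. By Proposition \ref{tangent}.(2) and the injectivity of (\ref{mult}), the space $T_{Q_i}$ contains $f_i^{q_i-1}G$ for some $G\neq0$. By (\ref{frob}), we have $f_i^{q_i-1}G=H^{q_i}$ with $H\neq0$ and $\deg H<n_i$. If $q_i>1$, the irreducible polynomial $f_i$ would divide $H$, which is impossible. Hence $p\nmid m_i$ and $Q_i=f_i$. Proposition \ref{tangent}.(1) now gives $T_{f_i}\supseteq\Adj(\Gamma_i)$. By Theorem \ref{key} equality holds, and we conclude by (\ref{adj}). \qed

\subsection{The coprime case}\label{coprime}

Let $(n,e)=1$, and suppose that $s\geq2$. Write $P=P_1P_2$ with coprime nonconstant factors. Let $X_1,X_2$ be their spectral curves, and let $X=X_P$. By \S\ref{multi}, every element of $T_P$ has the form $P_2G_1+P_1G_2$, with $G_j$ tangent to the Hitchin base at $P_j$. By \S\ref{cot}, the conormal space of $Z$ therefore contains the kernel of
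\[
H^1(X,B^{-1})\longrightarrow H^1(X_1,B^{-1})\oplus H^1(X_2,B^{-1}).
\]
Let $Y$ be the finite scheme $X_1\cap X_2$, and let $\zeta$ be a nowhere vanishing section of $B^{-1}|_Y$. Let $\xi$ be its coboundary for the sequence
\[
0\to\cO_X\to\cO_{X_1}\oplus\cO_{X_2}\to\cO_Y\to0
\]
tensored with $B^{-1}$. Then $\xi$ is conormal to $Z$, hence critical. By Lemma \ref{criterion}, there is a stable $F$ such that $\xi$ dies in $H^1(X,\cE\otimes B^{-1})$, where $\cE:=\End F$.

Let $F_j$ be $F|_{X_j}$ modulo torsion, and set $\cE^+:=\End F_1\oplus\End F_2$. Then $\cE\subseteq\cE^+$, with equality away from $Y$. Let $\iota\in\cE^+$ be the central idempotent $(1,0)$. Since $\xi$ dies, the image of $\zeta$ in $(\cE^+/\cE)\otimes B^{-1}$ lifts to a global section $\psi$ of $\cE^+\otimes B^{-1}$. We may view $\psi$ as a $B^{-1}$-twisted endomorphism of a vector bundle on $C$. The coefficients of its characteristic polynomial are sections of negative line bundles, so $\psi$ is nilpotent.

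Near a point of $Y$, trivialize $B^{-1}$ by a lift of $\zeta$. Then $\iota-\psi$ is a local section of $\cE$. As $\iota$ is a central idempotent and $\psi$ is nilpotent, $\iota$ is a polynomial in $\iota-\psi$ with constant coefficients. Thus $\iota$ is a global section of $\cE$, and $F$ is decomposable. This contradicts stability, and proves Theorem \ref{micro}.(2). \qed

\section{Proof of the main Theorems \ref{gl} and \ref{sl}}\label{main}

\S\ref{elliptic} shows that the socle lies in the elliptic locus. \S\ref{finish} identifies it and concludes.

\subsection{The socle is elliptic}\label{elliptic}

Let $Z$ be a support of $\cK_\kappa$, with geometric generic spectral curve $\sum_{i=1}^sm_i\Gamma_i$. By Corollary \ref{supp} and (\ref{dims}),
\begin{equation}\label{low}
\dim Z\geq nb-1+\sum_ig_i .
\end{equation}
By Lemma \ref{vc}, $Z$ is characteristic, so Theorem \ref{micro}.(1) applies to it. Comparing the two bounds, we obtain
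\[
\Big(n-\sum_in_i\Big)b+(s-1)\leq0 .
\]
Both terms are nonnegative, and $b\geq1$. Hence $s=1$ and $n_1=n$, so the generic point of $Z$ lies in $A_n^{\rm ell}$. Moreover, (\ref{low}) is an equality, that is, $\codim Z=\delta(Z)$.

\subsection{End of the proof}\label{finish}

Let $\mathcal R$ be the restriction of $\mathcal H^{2d_{h_n}}(\cK_\kappa)$ to $A_n^{\rm ell}$. Over $A_n^{\rm ell}$, the space $M_n$ is nonsingular, and the line bundles form a fiberwise dense open subset. Let $h^\circ$ be the restriction of $h_n$ to this subset. It is smooth with connected fibers, and $\mathcal R=R^{2d_{h_n}}h^\circ_!L_\kappa$.

The stalk of $\mathcal R$ at a curve $\Gamma$ is the space of coinvariants of $L_\kappa$ on the fiber of $h^\circ$. Up to translations, the determinant on this fiber is the composite
\[
\Pic^0(\Gamma)\longrightarrow\Pic^0(\wG)\xrightarrow{\ \Nm\ }\Pic^0(C).
\]
On fundamental groups, the first map is surjective, and the second is $\pi_1^{\rm ab}(\wG)\to\pi_1^{\rm ab}(C)$. By \S\ref{endo}, the stalk has dimension one if $\Gamma\in A_\kappa$, and is zero otherwise. In particular, $\cK_\kappa\neq0$.

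An \'etale local section $\sigma$ of $h^\circ$ gives a Gysin map $\sigma^*L_\kappa\to\mathcal R$ (we omit Tate twists). On stalks, this map is the projection onto the coinvariants. Thus $\mathcal R$ is \'etale locally generated by one section.

Let $Z$ be as in \S\ref{elliptic}. By Corollary \ref{supp}, we have $\mathcal R=\bL\oplus\mathcal R'$ near the generic point of $Z$, where $\bL$ is a nonzero local system on $Z$. Then $Z\subseteq A_\kappa$, the rank of $\bL$ is one, and $\mathcal R'$ has zero stalk at the generic point of $Z$. Being locally generated by one section, $\mathcal R'$ vanishes in a neighborhood of that point. So $Z$ and $A_\kappa$ agree in this neighborhood. As $A_\kappa$ is irreducible, $Z=A_\kappa$.

The unique support of $\cK_\kappa$ is therefore $A_\kappa$, and Corollary \ref{supp} gives Theorem \ref{sl}.(1). For $\kappa=1$ we get $\delta(A_n)=0$, so the general spectral curve is nonsingular, and $\bL$ is constant. This proves Theorem \ref{gl}.

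The morphism $\Pic^0(C)\times M_n(\epsilon)\to M_n'$, $(L,E)\mapsto(E\otimes L,\rho(L))$, is a base change of $\rho$. It is thus a universal homeomorphism, and
\[
H^*(\Pic^0(C),\oql)\otimes{Rh_n}_*\IC_{M_n(\epsilon)}\cong\bigoplus_{\kappa^n=1}\cK_\kappa .
\]
This proves Theorem \ref{sl}.(2). If $p\nmid n$, adding scalars to $\phi$ gives compatible isomorphisms $M_n(\epsilon)\cong H^0(C,D)\times\check M_n$ and $A_n\cong H^0(C,D)\times\check A_n$, as in \cite[\S4.3]{dC}. Each $A_\kappa$ is invariant under $H^0(C,D)$, and (3) follows. \qed

\begin{rmk} ({\bf Higher discriminants and modular coefficients})
Assume that $g\geq1$, $(n,e)=1$ and $p\nmid n$. Then the characteristic subvarieties are exactly the sets $\{f^m\mid f\in Z'\}$, where $m\mid n$ and $Z'\subseteq A_{n/m}$ is a closed irreducible subvariety with geometrically integral generic curve $\Gamma$ and generic tangent space $\Adj(\Gamma)$. One direction was proved in \S\ref{char}. For the other, apply Lemma \ref{criterion} to the direct image of a stable bundle of rank $m$ on $\wG$.

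The proof of Lemma \ref{vc} does not use semisimplicity. So, for $(n,e)=1$ and any $p$, Theorem \ref{micro} also constrains the supports of all the simple constituents of the perverse cohomology sheaves of ${Rh_n}_*\mathbb F_\ell$.
\end{rmk}

\begin{rmk} ({\bf Cases not covered})
The positivity of $b$ is used in Proposition \ref{tangent}, in Theorem \ref{key} and in \S\ref{elliptic}, and we make no claim for $D=\omega_C$. When $p\mid n$, the trace cannot be split off, and for $n=p=2$ every traceless spectral curve is inseparable over $C$. For $p\mid n$, Theorem \ref{sl} covers the fibration with fixed determinant, but not its traceless part.
\end{rmk}

\end{document}
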